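\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand\RR{{\mathbb{R}}}
\newcommand\CC{{\mathbb{C}}}
\newcommand\eps{\varepsilon}

\title{Real Zeuthen numbers by small perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The Zeuthen number $N_d(l)$ counts the nonsingular plane curves of
  degree $d$ that touch $l$ generic lines and contain $d(d+3)/2-l$
  generic points. Bertrand proved by tropical methods that for $l=2$
  the points and lines can be chosen so that all these curves are real.
  We give a short elementary proof, which works unchanged for every
  $l\le d$. Near a union of $d$ lines the tangency conditions separate
  into $l$ equations in one variable each, and the implicit function
  theorem does the rest.
\end{abstract}
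\maketitle

\tableofcontents

\section*{Introduction}

Plane curves of degree $d\ge2$ form a projective space of dimension
$n=d(d+3)/2$. How many nonsingular ones touch $l$ given lines and
contain $n-l$ given points? Over $\CC$ the answer is the same for all
generic configurations; it is the Zeuthen number $N_d(l)$. For a generic
configuration $C$ of real points and lines, write $N_d^\RR(l,C)$ for the
number of these curves that are real. One calls the problem
\emph{maximal} when $N_d^\RR(l,C)=N_d(l)$ for some $C$.

Maximality is due to F.~Ronga \cite{Ron00} for one line and to
B.~Bertrand \cite{Ber07} for two. Bertrand's proof, the only one we know
for two lines, rests on versions with tangency conditions of Mikhalkin's
complex and real correspondence theorems and lattice path algorithms
\cite{Mik05}. We prove the following statement directly. The case $l=2$
is Bertrand's theorem, for all $d\ge 2$. The cases $3\le l\le d$ need no
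extra argument and are, to our knowledge, new.

\begin{mainthm}\label{main}
Let $d\ge2$ and $1\le l\le d$. Some generic configuration $C$ of $l$
real lines and $d(d+3)/2-l$ real points satisfies
\[
N_d^\RR(l,C)=N_d(l)=(2d-2)^l .
\]
\end{mainthm}

The proof uses only B\'ezout's inequality and the implicit function
theorem. We take the $l$ lines among the components of a union of $d$
lines $\Lambda=0$ and look for curves $\Lambda+\eps H=0$. As $\eps\to0$,
the point conditions leave $l$ free parameters in $H$, and the
restriction of $H$ to the $i$-th line involves only the $i$-th
parameter.

Several ingredients are borrowed. Small perturbation of a reducible
curve is the classical method of Harnack and Brusotti. Real solutions of
an enumerative problem are obtained by deforming a degenerate
configuration in, for instance, \cite{RTV97}. Treating one tangency
through the ramification of a real map is Ronga's approach \cite{Ron00},
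and the nearly cancelling zeros and poles of Lemma~\ref{oneline} are a
familiar way to obtain real critical points (compare \cite{EG01}).
Bertrand's count also reduces two lines to one, at the level of lattice
paths.

\section{Tangency and small perturbations}

\subsection{Tangency}

We regard a polynomial $F(x,y)$ of degree at most $d$ as the equation of
a projective curve of degree $d$. For a parametrized line $L$, let
$\Delta_L(F)$ be the discriminant of $F|_L$ as a binary form of degree
$d$. It is homogeneous of degree $2d-2$ in the coefficients of $F$, and
a nonsingular curve $F=0$ is tangent to $L$ exactly when
$\Delta_L(F)=0$.

The curves we count are thus the nonsingular members of an intersection
of $n-l$ hyperplanes and $l$ hypersurfaces of degree $2d-2$ in
$\CC P^n$. For a generic configuration they are finite in number. As
nonsingularity is an open condition, they are isolated points of this
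intersection. B\'ezout's inequality \cite[Example~12.3.1]{Ful98} bounds
the number of irreducible components of an intersection of hypersurfaces
by the product of their degrees. This gives the classical bound
\begin{equation}\label{bezout}
N_d(l)\le(2d-2)^l .
\end{equation}

\subsection{Small perturbations of a union of lines}

For $1\le i\le d$ put $\ell_i=y-ix+i^2$, and parametrize the line
$L_i=\{\ell_i=0\}$ by $p_i(s)=(i+s,\,is)$. These lines are tangent to
the parabola $4y=x^2$, and
\begin{equation}\label{restrict}
\ell_j(p_i(s))=(j-i)(j-s).
\end{equation}
So for $i\ne j$ the lines $L_i$ and $L_j$ meet at $p_i(j)=p_j(i)$, and
no third line passes through this point. We call these points the
\emph{nodes}. Write
\[
\Lambda=\ell_1\cdots\ell_d,\qquad \Lambda_i=\Lambda/\ell_i,\qquad
\Lambda_{ij}=\Lambda/(\ell_i\ell_j),\qquad \Delta_i=\Delta_{L_i}.
\]

Let $W$ be the $n$-dimensional space of real polynomials of degree at
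most $d$ with no $y^d$ term. The coefficient of $y^d$ in $\Lambda$ is
$1$. Hence, for fixed $\eps\ne0$, distinct elements $H\in W$ give
distinct curves $\Lambda+\eps H=0$ of degree $d$. We recall the proof of
a standard fact.

\begin{lemma}\label{smooth}
Let $H_0\in W$ vanish at no node. If $\eps\neq0$ is small and $H$ is
close to $H_0$, then the curve $\Lambda+\eps H=0$ is nonsingular in
$\CC P^2$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such curves, with $\eps\to0$ and
$H\to H_0$, having singular points that converge in $\CC P^2$. The limit
is a singular point of $\Lambda=0$, so it is a node $p_i(j)$. Near it,
$u=\ell_i$ and $v=\Lambda_i$ are holomorphic coordinates, and
$\Lambda=uv$. At a singular point of $uv+\eps H=0$ we have
$v=-\eps H_u$ and $u=-\eps H_v$, and therefore $H=-\eps H_uH_v$. In the
limit $H_0$ vanishes at the node, a contradiction.
\end{proof}

\section{Maximality}

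\subsection{Tangency to one line}

For $\delta>0$ consider the following elements of $W$:
\[
P=\sum_{i}\Lambda_i+\delta^2\sum_{i<j}\Lambda_{ij},
\qquad Q_i=(x-2i)\Lambda_i\quad(1\le i\le d).
\]
At the node $p_i(j)$ exactly one term of $P$ is nonzero, namely
$\delta^2\Lambda_{ij}$, so $P$ vanishes at no node. The polynomial $Q_i$
vanishes identically on $L_j$ for $j\ne i$. By \eqref{restrict},
$Q_i(p_i(s))$ is a nonzero constant times $(s-1)\cdots(s-d)$.

\begin{lemma}\label{oneline}
If $\delta$ is small, each polynomial $D_i(t)=\Delta_i(P-tQ_i)$ has
$2d-2$ simple real roots.
\end{lemma}

\begin{proof}
Since $\Delta_i(Q_i)\ne0$, the degree of $D_i$ is exactly $2d-2$, and it
is enough to find $2d-2$ distinct real roots. By \eqref{restrict}, the
restriction of $P/Q_i$ to $L_i$ is
\[
\varphi(s)=\frac1{s-i}
\Bigl(1+\delta^2\sum_{j\ne i}\frac1{(j-i)(j-s)}\Bigr).
\]
If $s\notin\{1,\dots,d\}$ is a critical point of $\varphi$ with value
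$t$, then $s$ is a multiple root of $(P-tQ_i)|_{L_i}$, so $D_i(t)=0$.

Fix $j\ne i$ and put $a=j-i$. Uniformly for $\frac12\le|u|\le2$,
\[
\varphi(j-\delta u)
=\frac1{a-\delta u}\Bigl(1+\frac{\delta}{au}+O(\delta^2)\Bigr)
=\frac1a+\frac{\delta}{a^2}\Bigl(u+\frac1u\Bigr)+O(\delta^2).
\]
On $[\frac12,2]$ the odd function $u+1/u$ has minimum $2$ and equals
$\frac52$ at both ends. For small $\delta$, the function
$\varphi(j-\delta u)$ therefore has an interior minimum on
$[\frac12,2]$ and an interior maximum on $[-2,-\frac12]$. This gives two
real critical values
\[
\frac1{j-i}\pm\frac{2\delta}{(j-i)^2}+O(\delta^2)
\]
for each of the $d-1$ indices $j\ne i$. For small $\delta$ they are all
distinct.
\end{proof}

\subsection{Main theorem}

Fix $\delta$ as in Lemma~\ref{oneline}. Our configuration will be close
to the lines $L_1,\dots,L_l$ and the set
\[
S=\{p_i(j):1\le i\le j\le d\}\ \cup\ \{p_i(0):l<i\le d\},
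\]
which has $d(d+1)/2+d-l=n-l$ points and contains the nodes.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The limit system.} Consider the following $n$ equations in
$H\in W$:
\begin{equation}\label{system}
(H-P)(p)=0\quad(p\in S),\qquad \Delta_i(H)=0\quad(1\le i\le l).
\end{equation}
The polynomials $Q_1,\dots,Q_l$ form a basis of the space of elements of
$W$ that vanish on $S$. Indeed, they vanish on $S$, and they are
independent because $Q_i(p_j(0))\ne0$ exactly when $i=j$. Given any
element of $W$ vanishing on $S$, subtract a combination of them to make
it vanish at $p_1(0),\dots,p_l(0)$ as well. The result has the $d+1$
zeros $p_i(0),\dots,p_i(d)$ on each of the $d$ lines $L_i$, so it is a
constant multiple of $\Lambda$. Having no $y^d$ term, it is zero.

The linear equations in \eqref{system} thus say that
$H=P-t_1Q_1-\dots-t_lQ_l$. On $L_i$, for $i\le l$, this polynomial
equals $P-t_iQ_i$, so the remaining equations are
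\[
D_1(t_1)=0,\quad\dots,\quad D_l(t_l)=0 .
\]
By Lemma~\ref{oneline}, the system has $(2d-2)^l$ real solutions. Its
Jacobian matrix is invertible at each of them: a vector in the kernel
has the form $\sum_{i\le l} c_iQ_i$ with $c_iD_i'(t_i)=0$ for all $i$,
and the roots $t_i$ are simple. Each solution agrees with $P$ on $S$, so
it vanishes at no node.

\smallskip
\emph{Moving the points.} In any real disc centred at $p\in S$ the
polynomial $\Lambda$ takes both signs, and so does $\Lambda+\eps P$ for
small $\eps>0$. We can therefore choose real points $p^\eps$ on the
curve $\Lambda+\eps P=0$ with $p^\eps\to p$ as $\eps\to0$. For all
$H\in W$,
\[
(\Lambda+\eps H)(p^\eps)=\eps\,(H-P)(p^\eps),\qquad
\Delta_i(\Lambda+\eps H)=\eps^{2d-2}\Delta_i(H).
\]
Up to nonzero constant factors, the equations for the curve
$\Lambda+\eps H=0$ to contain the points $p^\eps$ and touch
$L_1,\dots,L_l$ are therefore just \eqref{system} with each $p$ replaced
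by $p^\eps$. Apply the implicit function theorem to \eqref{system}, with
the positions of the points as parameters. For small $\eps$ we obtain
$(2d-2)^l$ distinct real solutions $H$, each with invertible Jacobian
matrix, which tend to the solutions of \eqref{system} as $\eps\to0$. By
Lemma~\ref{smooth}, the corresponding curves are nonsingular for small
$\eps$.

Fix such an $\eps$. By the implicit function theorem again, these
$(2d-2)^l$ distinct nonsingular real curves persist under all small real
displacements of the $n-l$ points and the $l$ lines. A nonempty open set
of real configurations is Zariski dense among the complex ones, so it
contains a generic configuration $C$. Together with \eqref{bezout}, this
gives
\[
(2d-2)^l\le N_d^\RR(l,C)\le N_d(l)\le(2d-2)^l. \qedhere
\]
\end{proof}

\end{document}
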